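\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\JJJ{{\mathcal J}}
\newcommand\OOO{{\mathcal O}}
\newcommand\AAA{{\mathcal A}}
\newcommand\pd{\partial}
\newcommand\ud{\mathrm d}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}

\title[The orbifold quotient of the Jacobian of Klein's quartic]{The orbifold quotient of the Jacobian of Klein's quartic curve: flat coordinates and the discriminant}
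\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markushevich and Moreau proved that the quotient of the Jacobian of Klein's quartic by its automorphism group is $\PP(1,2,4,7)$, and Rains proved that the quotient by any irreducible complex crystallographic reflection group is a weighted projective space. We pass from the variety to the orbifold. In Klein's case we give the equation of the branch divisor, the uniformizing differential system and the equation of the Calabi--Yau double cover. The resulting isomorphism with $\PP(1,2,4,7)$ is unique and defined over $\QQ$. For an arbitrary group of rank $n\geq2$, we prove that the discriminant is a free divisor exactly when the group is not of Coxeter type, and that its degree is at least $n+1$ times the largest weight. In the case of equality the quotient has flat coordinates and a polynomial potential. For five exceptional groups this determines the discriminant from the weights alone.
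\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma$ be an irreducible complex crystallographic group generated by reflections of $\CC^n$. Bernstein and Schwarzman conjectured that $X=\CC^n/\Gamma$ is a weighted projective space. For groups \emph{of Coxeter type}, whose linear parts are real, this goes back to \cite{Loo,KP,BS}. The first other case of rank greater than $2$ was settled by Markushevich and Moreau \cite{MM}. They showed that $\JJJ/G\simeq\PP(1,2,4,7)$, where $\JJJ$ is the Jacobian of Klein's quartic and $G=\{\pm1\}\times H$, of order $336$, is its automorphism group as a principally polarized abelian variety. Rains \cite{Ra} then proved the conjecture for all groups and tabulated the weights.

To recover $\Gamma$ from $X$ one needs the branch divisor of $\CC^n\to X$, which we call the \emph{discriminant}. In Klein's case it is a surface of degree $28$. The theorem of \cite{MM} does not say which one, and it gives the isomorphism only up to the $13$-dimensional group $\Aut\PP(1,2,4,7)$. We determine this surface and remove the ambiguity.

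Let $x,y,z,w$ be coordinates of weights $1,2,4,7$, and set
\begin{equation}\label{pqrs}
\begin{aligned}
p={}&\tfrac12z^2+\bigl(y^2+x^2y+\tfrac1{12}x^4\bigr)z
-\tfrac12y^4+\tfrac13x^2y^3-\tfrac14x^4y^2+\tfrac1{20}x^6y+\tfrac1{224}x^8,\\[3pt]
q={}&\tfrac12xz^2+\bigl(-xy^2+\tfrac13x^3y+\tfrac14x^5\bigr)z
-\tfrac16xy^4+x^3y^3+\tfrac1{20}x^5y^2+\tfrac1{28}x^7y-\tfrac1{96}x^9,\\[3pt]
r={}&\bigl(2xy+\tfrac43x^3\bigr)z^2+\bigl(\tfrac43xy^3+4x^3y^2+\tfrac95x^5y+\tfrac27x^7\bigr)z\\
&+2xy^5+x^5y^3+x^7y^2+\tfrac18x^9y+\tfrac1{44}x^{11},\\[3pt]
s={}&\bigl(\tfrac23y+x^2\bigr)z^3+\bigl(-\tfrac23y^3+5x^2y^2+\tfrac{23}6x^4y+\tfrac{173}{180}x^6\bigr)z^2\\
&+\bigl(\tfrac{22}{15}y^5+\tfrac{17}3x^2y^4-\tfrac19x^4y^3+\tfrac{119}{30}x^6y^2+\tfrac{21}{40}x^8y+\tfrac{17}{240}x^{10}\bigr)z\\
&+\tfrac23y^7-\tfrac{41}9x^2y^6+\tfrac76x^4y^5+\tfrac{203}{60}x^6y^4+\tfrac{53}{40}x^8y^3
+\tfrac{311}{1200}x^{10}y^2+\tfrac{97}{480}x^{12}y+\tfrac{29}{12480}x^{14}.
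\end{aligned}
\end{equation}
With letters in subscript denoting partial derivatives, let
\begin{equation}\label{Mklein}
M=\begin{pmatrix}
7(w+p_x)&6p_y&4p_z&x\\
8q_x&7(w+q_y)&5q_z&2y\\
10r_x&9r_y&7(w+r_z)&4z\\
13s_x&12s_y&10s_z&7w
\end{pmatrix}.
\end{equation}

\begin{maintheo}[Theorem~\ref{main}]
There is exactly one isomorphism $\JJJ/G\to\PP(1,2,4,7)$ which carries the discriminant onto the surface $\det M=0$, and it is defined over $\QQ$. The quotient of $\JJJ$ by Klein's simple group $H$ is the hypersurface $\zeta^2=\det M$ in $\PP(1,2,4,7,14)$. The multivalued inverse of $\CC^3\to\PP(1,2,4,7)$ is given by the degree $0$ solutions of an explicit linear differential system with coefficients built from $p,q,r,s$.
\end{maintheo}

The threefold $\JJJ/H$ is the Calabi--Yau orbifold whose study is proposed in the introduction of \cite{MM}.

The four polynomials come from a general structure, which is our second result. A \emph{potential} in coordinates $t_0,\dots,t_n$ of weights $a_0\leq\dots\leq a_n$ is a vector of homogeneous polynomials $F^i$ of degrees $a_n+a_i$ such that $\pd_nF^i=t_i$ and the product $\pd_i\circ\pd_j=\sum_k(\pd_i\pd_jF^k)\pd_k$ is associative.

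\begin{theorem*}[Propositions~\ref{bound} and~\ref{free}, Theorem~\ref{flat}]
Let $\Gamma$ be any irreducible complex crystallographic reflection group of rank $n\geq2$, with $X=\PP(a_0,\dots,a_n)$ well formed, and let $\Delta$ be the reduced equation of its discriminant.
\begin{enumerate}
\item The divisor $\Delta=0$ in $\CC^{n+1}$ is free if and only if $\Gamma$ is not of Coxeter type.
\item We have $\deg\Delta\geq(n+1)a_n$, and $\deg\Delta\geq(n+2)a_n$ if $\Gamma$ is of Coxeter type.
\item We have $\deg\Delta=(n+1)a_n$ if and only if, in suitable coordinates and up to a constant factor,
$\Delta=\det\bigl((a_n+a_i-a_j)\pd_jF^i\bigr)$ for a potential $F$. The potential can then be chosen so that it also gives the uniformization of $X$, and this fixes the coordinates up to a linear change.
\end{enumerate}
\end{theorem*}

Equality holds for groups whose linear parts are the Shephard--Todd groups $G_{12}$, $G_{24}$, $G_{29}$, $G_{31}$, $G_{33}$ and $G_{34}$. For all of these except $G_{33}$, we show that the potential, and hence the discriminant, is determined by an explicit initial value problem that involves nothing but the weights. In every case of equality the weights are the exponents of a product of $n+1$ generating reflections. For these groups, this gives an answer to the question in \cite[\S1]{Ra} about a counterpart of the description of the weights by affine Dynkin diagrams.

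Flat coordinates were introduced by K.~Saito for finite Coxeter groups \cite{Sa1}, and then for elliptic root systems \cite{Sa2}, where the period of the elliptic curve is an extra variable. They were extended to well-generated finite complex reflection groups by Kato, Mano and Sekiguchi \cite{KMS}; see also \cite{AL,KoMS}. That work rests on the fact that the discriminant is monic in the top invariant \cite{Be}, and our passage from a monic discriminant to a potential follows the same pattern. What is new is that monicity can be read off from the weights of a crystallographic group, by an argument which uses no classification. Some crystallographic groups share their discriminant with a finite reflection group, through the parabolic Dunkl systems of \cite{CHL}. In rank $2$, branch curves were studied in \cite{KTY}, and the one in $\PP(1,3,8)$ was computed in \cite{KRR}. To our knowledge, the equation for Klein's group and the general theorem above have not appeared before.

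The paper is organized as follows. Section~\ref{sec:cone} equips the affine cone over $X$ with a flat connection having logarithmic poles along $\Delta$. Section~\ref{sec:degree} proves the degree bound and the freeness criterion. In Section~\ref{sec:flat} we obtain the flat coordinates by letting the top coordinate tend to infinity, and we set up the initial value problem. Section~\ref{sec:klein} contains the computation of \eqref{pqrs}, which is done by hand, and the proof of the Main Theorem. Section~\ref{sec:other} treats the other exceptional groups and says what remains open.

\section{The cone over the quotient and its affine structure}\label{sec:cone}

Let $\Gamma$ be an irreducible complex crystallographic reflection group acting on $V=\CC^n$, $n\geq2$, and let $\Lambda$ be its lattice of translations. The finite group $G=\Gamma/\Lambda$ acts on $A=V/\Lambda$, possibly without a fixed point. Through linear parts it also acts on $V$ as an irreducible reflection group. Let $\pi\colon A\to X=A/G$ be the quotient map. We start from the following result.

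\begin{theorem}[\cite{MM,Ra}]\label{wps}
The variety $X$ is a weighted projective space $\PP(a_0,\dots,a_n)$. If $A=\JJJ$ and $G$ is the automorphism group of order $336$, the weights are $1,2,4,7$.
\end{theorem}

We take the weights in increasing order and well formed, meaning that any $n$ of them have greatest common divisor $1$. Write
\[
R=\CC[x_0,\dots,x_n],\qquad U=\CC^{n+1}\setminus\{0\},\qquad E=\sum_i a_ix_i\pd_i .
\]
Let $\Delta\in R$ be the reduced equation of the branch divisor of $\pi$, and let $N=\deg\Delta$. We denote its zero set in $U$ by $\Delta$ as well. Since $K_A=0$ and $K_X=\OOO(-\sum a_i)$, the ramification formula gives
\begin{equation}\label{hurwitz}
N=2(a_0+\dots+a_n)\qquad\text{if all reflections of $\Gamma$ have order $2$.}
\end{equation}

Outside a subset of codimension at least $2$ in $X$, the map $U\to X$ is a principal $\CC^*$-bundle. As $A$ is smooth, the pullback of $\OOO(1)$ from this open set extends to a $G$-linearized line bundle $L$ on $A$. It is ample, and $\bigoplus_kH^0(A,L^k)^G=R$. So if $Y$ is the complement of the zero section in $L^{-1}$, then $U=Y/G$. By purity of the branch locus, the quotient map $\varpi\colon Y\to U$ is \'etale over $U\setminus\Delta$.

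\begin{lemma}\label{conn}
The universal cover of $Y$ is $\CC\times V$, with coordinates $(u,v)$ in which $E=\pd/\pd u$ and the lifts of the elements of $G$ are affine maps. Hence the trivial connection descends to a flat, torsion-free, $\CC^*$-invariant connection $\nabla$ on the tangent bundle of $U\setminus\Delta$, and $\nabla E=0$. Near a general point of a component of $\Delta$, with local equation $\tau=0$, the matrix of $\nabla$ is
\[
\Omega=\rho\,\frac{\ud\tau}{\tau}+\text{holomorphic},\qquad \operatorname{rank}\rho=1 .
\]
\end{lemma}

\begin{proof}
The bundle $L^{-1}$ has a Hermitian metric with translation-invariant curvature. It is unique up to a positive factor, hence $G$-invariant. Trivialize the pullback of $L^{-1}$ to $V$ so that the squared norm is $|t|^2e^{h(v,v)}$, where $h$ is a Hermitian form, and put $t=e^u$. A lift of an element of $G$ has the form $(u,v)\mapsto(u+f(v),\gamma v)$ with $\gamma\in\Gamma$ and
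\[
2\operatorname{Re}f(v)=h(v,v)-h(\gamma v,\gamma v).
\]
The linear part of $\gamma$ preserves $h$, so the right-hand side is real affine. Thus the holomorphic function $f$ is affine.

Over a general point of a component of $\Delta$, the stabilizer is generated by an affine reflection of some order $m\geq2$. We can therefore choose affine coordinates $(\xi,y_1,\dots,y_n)$ upstairs such that $(\tau=\xi^m,y_1,\dots,y_n)$ are coordinates on $U$. In these coordinates the only non-zero covariant derivative of a coordinate field is $\nabla_{\pd_\tau}\pd_\tau=(\frac1m-1)\tau^{-1}\pd_\tau$.
\end{proof}

The covering $\CC\times V\to U$ also yields a surjection $\pi_1(U\setminus\Delta)\to\Gamma$, which sends meridians of $\Delta$ to reflections.

\begin{lemma}\label{norational}
An algebraic curve in $U\setminus\Delta$ isomorphic to $\CC$ or $\CC^*$ is contained in a $\CC^*$-orbit.
\end{lemma}

\begin{proof}
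A component of its preimage in $Y$ is a finite \'etale cover of $\CC$ or $\CC^*$, so it is a rational curve. Its image in the abelian variety $A$ is therefore a point.
\end{proof}

\section{Degree and freeness of the discriminant}\label{sec:degree}

\begin{proposition}\label{bound}
The degree $\mu$ of $\Delta$ in the variable $x_n$ is at least $n+1$, and at least $n+2$ if $\Gamma$ is of Coxeter type. Consequently $N\geq(n+1)a_n$, respectively $N\geq(n+2)a_n$.

If $N=(n+1)a_n$, then $a_{n-1}<a_n$ and, up to a constant factor, $\Delta$ is monic of degree $n+1$ in $x_n$.
\end{proposition}

\begin{proof}
Consider the projection to $x'=(x_0,\dots,x_{n-1})$. Over a dense Zariski open subset of $\CC^n\setminus\{0\}$, the polynomial $\Delta$ has $\mu$ distinct roots in $x_n$. There $U\setminus\Delta$ is a locally trivial fibration whose fibre is a line with $\mu$ punctures. By Lemma~\ref{norational}, $\mu\geq1$. The fundamental group of the fibre has normal image in that of the total space, and the latter surjects onto $\pi_1(U\setminus\Delta)$. So the image of the fundamental group of the fibre in $\Gamma$ is a normal subgroup $\Gamma_1$ generated by $\mu$ reflections.

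The roots of these reflections span the subspace $\sum_{\gamma\in\Gamma_1}(\ud\gamma-1)V$. It is non-zero and $G$-stable, so it equals $V$. Thus $\mu\geq n$. If $\mu=n$, the $n$ mirrors meet in a single point. This is the only fixed point of $\Gamma_1$, so it is fixed by $\Gamma$, which is absurd. Hence $\mu\geq n+1$.

Suppose that $G$ preserves a real form $V_\RR$ and that $\mu=n+1$. Put the origin at the intersection of $n$ of the mirrors with independent roots. The remaining generator has translation part $c\phi$, with $c\in\CC$ and $\phi\in V_\RR$ a root, and $c\neq0$ as before. Then $\Gamma_1$ preserves the totally real subspace $cV_\RR$. But if $\sigma\in\Gamma_1$ is a reflection, $\Gamma_1$ contains the commutators of $\sigma$ with $\Lambda$. These are the translations by $(\ud\sigma-1)\Lambda$, whose real span is a complex line. This is a contradiction.

By homogeneity $N\geq\mu a_n$. If $N=(n+1)a_n$, then $\mu=n+1$ and the coefficient of $x_n^{n+1}$ is a non-zero constant. This holds for every choice of homogeneous coordinates. If we had $a_{n-1}=a_n$, then $\Delta$ would vanish on some line through the origin in the $(x_{n-1},x_n)$-plane. Taking this line as the $x_n$-axis would give a contradiction.
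\end{proof}

Recall that a divisor in $\CC^{n+1}$ is \emph{free} if the $R$-module $D$ of vector fields tangent to it is free. Its equation is then the determinant of a basis of $D$ \cite{Sa0}.

\begin{proposition}\label{free}
The divisor $\Delta$ is free if and only if $\Gamma$ is not of Coxeter type.
\end{proposition}

\begin{proof}
In the coordinates of the proof of Lemma~\ref{conn}, the invariant vector fields are generated by $\xi\pd_\xi=m\tau\pd_\tau$ and the $\pd_{y_i}$. So the reflexive sheaf on $U$ defined by $D$ agrees with $(\varpi_*T_Y)^G$ in codimension $1$, hence everywhere. The graded reflexive module $D$ is free if and only if it has depth $n+1$ at the origin. This means that
\[
H^i(Y,T_Y)^G=\bigoplus_{k\in\mathbb Z}H^i(A,\AAA\otimes L^k)^G
\]
vanishes for $0<i<n$. Here $\AAA$ is the Atiyah bundle of $L$, which sits in an equivariant exact sequence
\[
0\longrightarrow\OOO_A\longrightarrow\AAA\longrightarrow V\otimes\OOO_A\longrightarrow0 .
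\]
The terms with $k\neq0$ vanish because $L$ is ample.

As $G$-modules, $H^i(A,\OOO_A)=\bigwedge^i\overline V^*\simeq\bigwedge^iV$. By a theorem of Steinberg, the modules $\bigwedge^iV$, $0\leq i\leq n$, are irreducible and pairwise non-isomorphic. (Apply \cite[Ch.~V, \S2, Exercise~3]{Bou} to a subgroup generated by $n$ reflections whose roots form a basis with connected non-orthogonality graph. Such a basis exists because $G$ is irreducible.) Hence $H^i(A,\OOO_A)^G=0$ for $i>0$, and
\[
H^i(A,\AAA)^G\simeq\bigl(\textstyle\bigwedge^iV\otimes V\bigr)^G\qquad(0<i<n).
\]
This space is non-zero exactly when $\bigwedge^iV\simeq V^*$. Dimensions force $i=1$ or $i=n-1$. A reflection has a non-trivial eigenvalue of multiplicity $n-1$ on $\bigwedge^{n-1}V$ and of multiplicity $1$ on $V^*$, so in fact $i=1$.

Thus $\Delta$ fails to be free exactly when $G$ preserves a non-degenerate bilinear form. Such a form is symmetric or alternating, and it cannot be alternating because reflections do not have determinant $1$. Finally, a finite group preserves a non-degenerate symmetric form if and only if it is real.
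\end{proof}

\section{Flat coordinates and the potential}\label{sec:flat}

Given a potential $F$ in coordinates $t_0,\dots,t_n$, we define matrices, with $i$ as row index, by
\[
(C_l)^i_j=\pd_l\pd_jF^i,\qquad M^i_j=(a_n+a_i-a_j)\,\pd_jF^i,\qquad T=M/a_n,\qquad B=\diag(a_i/a_n).
\]
Thus $C_l$ is the matrix of multiplication by $\pd_l$, the unit is $e=\pd_n$, and associativity means that the $C_l$ commute. By Euler's identity, $M$ is the matrix of multiplication by $E$. Note that $T-t_nI$ does not depend on $t_n$, and that $\det M$ has degree $(n+1)a_n$. The last remark proves the ``if'' part of statement (iii) in the introduction. We now prove the converse.

\begin{theorem}\label{flat}
Suppose that $N=(n+1)a_n$. Then there are homogeneous generators $t_0,\dots,t_n$ of $R$ and a potential $F$ with the following properties.
\begin{enumerate}
\item Up to a constant factor, $\Delta=\det M$.
\item The local solutions on $U\setminus\Delta$ of the system
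\begin{equation}\label{system}
\sum_kM^k_j\,\pd_i\pd_kf+\sum_ka_k\,(\pd_i\pd_jF^k)\,\pd_kf=0\qquad(0\leq i,j\leq n)
\end{equation}
are the affine functions of $(u,v)$. In particular, those with $Ef=0$ are the affine functions on $V$, composed with a local inverse of $V\to X$.
\end{enumerate}
The coordinates $t_i$ are unique up to a linear change preserving the weights.
\end{theorem}

\begin{proof}
By Proposition~\ref{bound}, we may assume that $\Delta$ is monic of degree $n+1$ in $x_n$. Write $\Omega=\sum_l\Omega_l\,\ud x_l$, where $\nabla_{\pd_l}\pd_j=\sum_i(\Omega_l)^i_j\pd_i$.

\emph{Step} 1. The entry $(\Omega_l)^i_j$ is homogeneous of degree $a_i-a_j-a_l$. By Lemma~\ref{conn} and Hartogs' theorem, its product with $\Delta$ is entire, hence a polynomial. The degree $a_i-a_j-a_l$ is less than $a_n$, and it is negative if $l=n$. So the expansion at $x_n=\infty$, whose coefficients are polynomials in $x'$, has the form
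\[
\Omega_l=\Omega_l^\infty(x')+O(x_n^{-1}),\qquad\Omega_n^\infty=0 .
\]
Taking constant terms in the equations of flatness and symmetry, we see that $\Omega^\infty$ defines a flat torsion-free connection $\nabla^\infty$ on the whole of $\CC^{n+1}$. It is $\CC^*$-invariant, and $\pd_n$ is parallel.

Let $t_i$ be the $\nabla^\infty$-affine function which vanishes at $0$ and has differential $\ud x_i$ there. It is entire and homogeneous of degree $a_i$, so the $t_i$ are generators of $R$. The function $\pd t_i/\pd x_n$ is constant, equal to $\delta_{in}$. Hence the change of coordinates commutes with translations along the last axis. From now on we use the coordinates $t_i$. In them, $\Delta$ is monic in $t_n$ and $\Omega\to0$ as $t_n\to\infty$.

\emph{Step} 2. Near a general value of $t'=(t_0,\dots,t_{n-1})$, write $\Delta=\prod_{k=0}^n(t_n-w_k(t'))$. Let $\rho_k(t')$ be the residue of $\nabla$ along $t_n=w_k$. It has rank $1$. Then
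\[
\Omega=\sum_k\rho_k\,\ud\log(t_n-w_k),
\]
because the difference of the two sides is entire in $t_n$ and tends to $0$ at infinity. Since $E$ is parallel and $\nabla$ is torsion free, $\nabla_E\pd_j=[E,\pd_j]=-a_j\pd_j$. Also $E\log(t_n-w_k)=a_n$ by homogeneity. Contracting $\Omega$ with $E$, we find
\[
\sum_k\rho_k=-B .
\]
So the $n+1$ matrices $P_k=-B^{-1}\rho_k$ have size $n+1$, rank $1$ and sum $I$. It follows that $P_kP_l=\delta_{kl}P_k$.

\emph{Step} 3. Define
\[
T=\sum_k(t_n-w_k)P_k,\qquad C_l=\sum_k\pd_l(t_n-w_k)\,P_k .
\]
These matrices commute, the $C_l$ do not depend on $t_n$, and
\begin{equation}\label{omega}
\Omega_l=-BT^{-1}C_l,\qquad\det T=\Delta,\qquad C_n=I,\qquad a_nT=\sum_la_lt_lC_l .
\end{equation}
The matrix $-BC_l$ is the coefficient of $t_n^{-1}$ in $\Omega_l$. So $(C_l)^i_j$ is a polynomial in $t'$, homogeneous of degree $a_n+a_i-a_j-a_l$. The vanishing of the torsion gives $(C_l)^i_j=(C_j)^i_l$. The coefficient of $t_n^{-1}$ in the flatness equation gives $\pd_lC_m=\pd_mC_l$.

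Therefore $(C_l)^i_j=\pd_l\pd_jF^i$ for homogeneous polynomials $F^i$ of degrees $a_n+a_i$, and $C_n=I$ gives $\pd_nF^i=t_i$. So $F$ is a potential, and $C_l$, $T$ are the matrices attached to it. This proves (i).

A function $f$ is $\nabla$-affine if and only if the row vector $\eta=(\pd_jf)$ satisfies $\pd_i\eta=\eta\,\Omega_i$ for all $i$. By \eqref{omega}, this reads $(\pd_i\eta)T=-\eta BC_i$, which is \eqref{system}. This proves (ii).

Finally, in any coordinates satisfying (ii), the matrix of $\nabla$ is given by \eqref{omega} and tends to $0$ as $t_n\to\infty$. So these coordinates are affine for the limit of $\nabla$ under the flow of $\pd_n$. Since $a_{n-1}<a_n$, the grading determines $\pd_n$ up to a scalar, and uniqueness follows.
\end{proof}

We call the $t_i$ \emph{flat coordinates}.

\begin{corollary}\label{coxeter}
If $N=(n+1)a_n$, then $\Gamma$ is generated by $n+1$ reflections such that the linear part of their product has eigenvalues $e^{2\pi ia_j/a_n}$, $0\leq j<n$. This linear part has order $a_n$, so it determines the weights.
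\end{corollary}

\begin{proof}
As $\Delta$ is monic, the Zariski--van Kampen theorem shows that $\pi_1(U\setminus\Delta)$ is generated by $n+1$ meridians in a general line parallel to the $t_n$-axis. Their product is a large circle, freely homotopic to a circle in the $t_n$-axis. On this axis $T=t_nI$, and parallel $1$-forms satisfy $\pd_n\eta=-\eta B/t_n$. Their monodromy thus has eigenvalues $e^{-2\pi ia_j/a_n}$, $0\leq j\leq n$.

The space of parallel $1$-forms contains $V^*$, and the monodromy is trivial on the one-dimensional quotient. This gives the eigenvalues on $V$, after inverting the product if necessary. The last assertion holds because $0<a_j<a_n$ for $j<n$ and the weights are well formed.
\end{proof}

The next theorem is a case of the uniqueness of isomonodromic deformations (compare \cite[\S2]{KMS}). The point is that the initial value can be written down.

\begin{theorem}\label{initial}
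Suppose that $N=(n+1)a_n$, that the weights are pairwise incongruent modulo $n+1$, that $a_\nu=n+1$ for some $\nu$, and that $a_n$ is prime to $n+1$. Let $\Pi$ be the permutation matrix with $\Pi\pd_j=\pd_i$ when $a_i\equiv a_j-a_n\pmod{n+1}$. Let $o$ be the point of the $t_\nu$-axis where $t_\nu=a_n/(n+1)$.

Then, after a rescaling of the flat coordinates, $T$ is the unique holomorphic solution near $o$ of
\begin{equation}\label{ivp}
\pd_lT=C_l+[B,C_l]\quad(0\leq l\leq n),\qquad T(o)=\Pi,
\end{equation}
where
\[
C_l=\sum_{k=0}^n(Q^{-1})^k_l\,T^k,\qquad Q=(e,Te,\dots,T^ne).
\]
In particular, $\Delta=\det T$ depends only on the weights and has rational coefficients.
\end{theorem}

\begin{proof}
The entry $T^i_j$ has degree $a_n+a_i-a_j$. On the $t_\nu$-axis it therefore vanishes unless $a_i\equiv a_j-a_n\pmod{n+1}$. So on this axis $T$ is the product of $\Pi$ and a diagonal matrix. The hypotheses make $\Pi$ a cycle of length $n+1$.

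If one of the diagonal entries were identically zero, $T$ would be nilpotent on the axis, and $\Delta$ would restrict to $t_n^{n+1}$ on the $(t_\nu,t_n)$-plane. The punctured line $\{t_\nu=1,\ t_n\neq0\}$ in this plane would then contradict Lemma~\ref{norational}. Hence
\begin{equation}\label{axis}
T^{n+1}=c\,t_\nu^{a_n}I\quad\text{on the $t_\nu$-axis, with }c\neq0 .
\end{equation}
Choose a point $o$ of the axis where $T^{n+1}=I$. Rescale $t_0,\dots,t_{n-1}$ so that the vectors $T(o)^ke$ are the coordinate vectors. Then $T(o)=\Pi$. Since $E=a_nTe$ and $\Pi e=\pd_\nu$, we get $t_\nu(o)=a_n/(n+1)$.

Differentiating $T^i_j=(1+a_i/a_n-a_j/a_n)\pd_jF^i$ gives the equation in \eqref{ivp}. Near $o$, the vector $e$ is cyclic for $T$. So the matrix $C_l$, which commutes with $T$, is a polynomial in $T$ of degree at most $n$. This polynomial is determined by $C_le=\pd_l$, which gives the stated formula.

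The right-hand side of \eqref{ivp} is thus a rational function of $T$, defined over $\QQ$ and regular at $\Pi$. It determines the Taylor coefficients of $T$ at $o$ recursively, and they are rational. As $T$ is a polynomial matrix, this determines $T$ in finitely many steps.
\end{proof}

\section{The potential for Klein's quartic}\label{sec:klein}

Let now $A=\JJJ$ be the Jacobian of the curve $\xi_1^3\xi_2+\xi_2^3\xi_3+\xi_3^3\xi_1=0$, and let $G=\{\pm1\}\times H$. Then $\Gamma=\Lambda\rtimes G$ is an irreducible crystallographic reflection group, all its reflections have order $2$, and $H$ is the kernel of the determinant \cite[\S2]{MM}. By Theorem~\ref{wps} and \eqref{hurwitz}, $N=28=4\cdot7$. So Theorems~\ref{flat} and~\ref{initial} apply.

Call the flat coordinates $x,y,z,w$. The potential has the form
\begin{equation}\label{Fklein}
F=\bigl(xw+p,\ yw+q,\ zw+r,\ \tfrac12w^2+s\bigr),
\end{equation}
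where $p,q,r,s\in\CC[x,y,z]$ have degrees $8,9,11,14$, and $M$ is the matrix \eqref{Mklein}.

\begin{proposition}\label{compute}
After a rescaling of $x,y,z$, the polynomials $p,q,r,s$ are given by \eqref{pqrs}.
\end{proposition}

\begin{proof}
We already know that $F$ exists. It is therefore enough to use as many of the associativity equations as are needed to determine it.

By \eqref{axis}, $M$ is invertible at a general point of the $z$-axis. So the constants $p_{zz}$, $q_{xzz}$, $s_{yzzz}$ are non-zero. Multiplying $x,y,z$ by $\lambda_1,\lambda_2,\lambda_3$ multiplies these constants by the independent characters $\lambda_1\lambda_3^{-2}$, $\lambda_1^{-1}\lambda_2\lambda_3^{-2}$, $\lambda_2^{-1}\lambda_3^{-3}$. We may thus assume that
\[
p_{zz}=1,\qquad q_{zz}=x,\qquad s_{yzzz}=4 .
\]
Let $[ijk]^m$ denote the $\pd_m$-component of the identity $(\pd_i\circ\pd_j)\circ\pd_k=(\pd_i\circ\pd_k)\circ\pd_j$. We use the following twelve equations.
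\begin{align}
[zzy]^x&:& r_{yz}&=p_{xy}+xp_{yy}+(r_{zz}-p_{xz}-q_{yz})p_{yz},\tag{E1}\\
[zzx]^y&:& xr_{xz}&=q_{xx}+xq_{xy}+(r_{zz}-p_{xz}-q_{yz})q_{xz},\tag{E2}\\
[yyz]^x&:& r_{yy}&=(p_{xy}+r_{yz}-q_{yy})p_{yz}+(q_{yz}-p_{xz})p_{yy},\tag{E3}\\
[zzy]^y&:& s_{zz}&=p_{yz}q_{xz}+(q_{yz}-r_{zz})q_{yz}+xr_{yz}-q_{xy}-xq_{yy},\tag{E4}\\
[zzx]^x&:& s_{zz}&=p_{yz}q_{xz}+(p_{xz}-r_{zz})p_{xz}+r_{xz}-p_{xx}-xp_{xy},\tag{E5}\\
[zzy]^z&:& s_{yz}&=r_{xy}+xr_{yy}-p_{yz}r_{xz}-q_{yz}r_{yz},\tag{E6}\\
[yyz]^y&:& s_{yz}&=p_{yy}q_{xz}+xr_{yy}-p_{yz}q_{xy}-q_{yz}r_{yz},\tag{E7}\\
[zzx]^z&:& s_{xz}&=r_{xx}+xr_{xy}-p_{xz}r_{xz}-q_{xz}r_{yz},\tag{E8}\\
[zxy]^y&:& s_{xz}&=p_{yz}q_{xx}+(q_{yz}-p_{xz})q_{xy}+(r_{yz}-q_{yy})q_{xz}-q_{yz}r_{xz},\tag{E9}\\
[yyz]^z&:& s_{yy}&=p_{yz}r_{xy}+(q_{yz}-r_{zz})r_{yy}+(r_{yz}-q_{yy})r_{yz}-p_{yy}r_{xz},\tag{E10}\\
[yxz]^z&:& s_{xy}&=p_{yz}r_{xx}+(q_{yz}-r_{zz})r_{xy}+(r_{yz}-p_{xy})r_{xz}-q_{xy}r_{yz},\tag{E11}\\
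[xxz]^z&:& s_{xx}&=(p_{xz}-r_{zz})r_{xx}+q_{xz}r_{xy}+(r_{xz}-p_{xx})r_{xz}-q_{xx}r_{yz}.\tag{E12}
\end{align}
Subtracting (E7) from (E6) gives
\begin{equation}
r_{xy}=(r_{xz}-q_{xy})p_{yz}+p_{yy}q_{xz}.\tag{E13}
\end{equation}
Write $p=\sum_kp_kz^k/k!$ with $p_k\in\CC[x,y]$, and likewise for $q,r,s$. We write $(\mathrm Ej)_k$ for the coefficient of $z^k$ in equation $(\mathrm Ej)$.

\emph{Step} 1. By homogeneity,
\begin{gather*}
p_1=\alpha_1y^2+\alpha_2x^2y+\alpha_3x^4,\qquad q_1=\beta_1xy^2+\beta_2x^3y+\beta_3x^5,\\
r_2=\gamma_1xy+\gamma_2x^3,\qquad s_3=4y+\delta x^2 .
\end{gather*}
We obtain the following linear relations:
\[
\begin{array}{ll}
(\mathrm E6)_2:\ \ \gamma_1=4, & (\mathrm E2)_1:\ \ 3\beta_2=\alpha_2,\ \ 10\beta_3+\beta_2=2\alpha_3+\gamma_2,\\[2pt]
(\mathrm E7)_2:\ \ \alpha_1=1, & (\mathrm E4)_1:\ \ \alpha_1-\beta_1=2,\ \ \delta=\alpha_2+\gamma_1-3\beta_2-2\beta_1,\\[2pt]
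(\mathrm E1)_1:\ \ \gamma_1=2\alpha_1+2\alpha_2,\quad & (\mathrm E5)_1:\ \ \delta=3\gamma_2-12\alpha_3-\alpha_2,\\[2pt]
(\mathrm E8)_2:\ \ \delta=3\gamma_2-\frac12\gamma_1. &
\end{array}
\]
Their solution is
\[
p_1=y^2+x^2y+\tfrac1{12}x^4,\quad q_1=-xy^2+\tfrac13x^3y+\tfrac14x^5,\quad r_2=4xy+\tfrac83x^3,\quad s_3=4y+6x^2 .
\]
In particular, $p_{yz}=2y+x^2$, $\;q_{yz}-p_{xz}=-4xy$ and $r_{zz}-p_{xz}-q_{yz}=2x(2y+x^2)$.

\emph{Step} 2. Equation $(\mathrm E3)_1$ gives $r_{1,yy}=8xy+8x^3$, so
\[
r_1=\tfrac43xy^3+4x^3y^2+c_1x^5y+c_2x^7
\]
for some constants $c_1,c_2$. Then $(\mathrm E13)_1$ and $(\mathrm E1)_0$ give
\[
p_{0,yy}=-6y^2+2x^2y+\bigl(5c_1-\tfrac{19}2\bigr)x^4,\qquad
p_{0,xy}=2xy^2-2x^3y+\bigl(\tfrac{15}2-4c_1\bigr)x^5 .
\]
Equality of mixed derivatives forces $c_1=\frac95$.

Next, $(\mathrm E6)_1$ gives $s_{2,y}=-4y^2+20x^2y+\frac{23}3x^4$, and $(\mathrm E8)_1$ at $y=0$ gives $s_{2,x}=(42c_2-\frac7{15})x^5$. Hence
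\[
s_2=-\tfrac43y^3+10x^2y^2+\tfrac{23}3x^4y+\bigl(7c_2-\tfrac7{90}\bigr)x^6 .
\]
Now $(\mathrm E5)_0$ at $y=0$ gives $p_{0,xx}=\frac14x^6$. This completes the determination of $p$.

\emph{Step} 3. Equation $(\mathrm E4)_0$ reads
\[
q_{0,xy}+xq_{0,yy}=-\tfrac23y^3+7x^2y^2+\tfrac{13}2x^4y+\bigl(\tfrac{47}{20}-7c_2\bigr)x^6 .
\]
Therefore
\[
q_0=-\tfrac16xy^4+x^3y^3+\tfrac1{20}x^5y^2+\bigl(\tfrac9{28}-c_2\bigr)x^7y+c_3x^9 .
\]
The coefficient of $x^5y$ in $(\mathrm E2)_0$ gives $9=21-42c_2$, so $c_2=\frac27$. The coefficient of $x^7$ then gives $2=72c_3+\frac{11}4$, so $c_3=-\frac1{96}$. This determines $q$, $r_1$ and $s_2$.

\emph{Step} 4. Equation $(\mathrm E13)_0$ gives $r_{0,xy}=10y^4+15x^4y^2+14x^6y+\frac98x^8$. As $r_0$ has odd degree, it is divisible by $x$, and so
\[
r_0=2xy^5+x^5y^3+x^7y^2+\tfrac18x^9y+c_4x^{11}.
\]
At $y=z=0$, equations (E8) and (E9) give $s_{1,x}=(110c_4-\frac{43}{24})x^9$ and $s_{1,x}=\frac{17}{24}x^9$. Hence $c_4=\frac1{44}$, which determines $r$.

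Finally, $(\mathrm E6)_0$ and $(\mathrm E10)_0$ give
\begin{align*}
s_{1,y}&=\tfrac{22}3y^4+\tfrac{68}3x^2y^3-\tfrac13x^4y^2+\tfrac{119}{15}x^6y+\tfrac{21}{40}x^8,\\
s_{0,yy}&=28y^5-\tfrac{410}3x^2y^4+\tfrac{70}3x^4y^3+\tfrac{203}5x^6y^2+\tfrac{159}{20}x^8y+\tfrac{311}{600}x^{10}.
\end{align*}
At $y=z=0$, equations (E11) and (E12) give $s_{0,xy}=\frac{97}{40}x^{11}$ and $s_{0,xx}=\frac{203}{480}x^{12}$. Integrating, we obtain $s$.
\end{proof}

\begin{lemma}\label{rigid}
The only automorphism of $X=\JJJ/G$ preserving the discriminant is the identity.
\end{lemma}

\begin{proof}
Remove from $X$ its singular locus and the singular locus of the discriminant, and call the result $X^\circ$. The preimage $V^\circ$ of $X^\circ$ in $V$ has complement of codimension at least $2$, so it is simply connected. Thus $V^\circ$ is the universal cover of the orbifold $X^\circ$ with ramification order $2$ along the discriminant.

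An automorphism as in the statement therefore lifts to $V^\circ$, and the lift extends to $V$ by Hartogs' theorem. It normalizes $\Gamma$, hence also $\Lambda$, the unique maximal abelian normal subgroup of $\Gamma$. So it induces an automorphism $\psi$ of the variety $\JJJ$ which normalizes $G$.

A $G$-fixed point of $\JJJ$ is killed by $2$, because $-1\in G$. It is also killed by $7$, because an element of order $7$ of $G$ has no eigenvalue $1$ on $V$. So $0$ is the only fixed point, and $\psi$ is linear. By Schur's lemma, $\psi$ multiplies the Hermitian form of the polarization by a positive constant. The constant is $1$ because $\psi$ preserves $\Lambda$. Hence $\psi\in G$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $p,q,r,s$, $M$ and $F$ be given by \eqref{pqrs}, \eqref{Mklein} and \eqref{Fklein}.
\begin{enumerate}
\item There is exactly one isomorphism $\JJJ/G\to\PP(1,2,4,7)$ carrying the discriminant onto the surface $\det M=0$. It is defined over $\QQ$.
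\item Over $\CC$, the quotient $\JJJ/H$ is isomorphic to the hypersurface $\zeta^2=\det M$ in $\PP(1,2,4,7,14)$.
\item The solutions of degree $0$ of the system \eqref{system}, with $(t_i)=(x,y,z,w)$ and $(a_i)=(1,2,4,7)$, are the affine functions on the universal cover $\CC^3$ of $\JJJ$.
\end{enumerate}
\end{theorem}

\begin{proof}
The existence in (i), as well as (iii), follows from Theorem~\ref{flat} and Proposition~\ref{compute}. Uniqueness is Lemma~\ref{rigid}.

The polarized variety $\JJJ$ is defined over $\QQ$, and its automorphism group $G$ is stable under $\Aut(\CC)$. So $\JJJ/G$ and its discriminant are defined over $\QQ$. The same is true of the surface $\det M=0$. Being unique, the isomorphism is fixed by $\Aut(\CC)$, hence defined over $\QQ$.

For (ii), the normal graded algebra $\bigoplus_kH^0(\JJJ,L^k)^H$ is the direct sum of $R$ and the module of anti-invariants of $G/H$. The latter is graded and reflexive of rank $1$, so it equals $R\zeta$ for some homogeneous $\zeta$. By normality, $\zeta^2\in R$ is square free. Since $H$ contains no reflection, the double cover $Y/H\to U$ is branched exactly along $\Delta$. So $\zeta^2$ is a constant multiple of $\det M$, and $\zeta$ has degree $14$.
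\end{proof}

\begin{remark}
On the curve $x=y=0$ we have $\det M=2401w^4-512z^7$. There is also a convenient check on \eqref{pqrs}. The columns of $M$ are a basis of the vector fields tangent to $\Delta$, so $M$ must have rank $1$ at the image of $0\in\JJJ$, where the stabilizer is a reflection group of rank $3$. In particular, points of rank $1$ must exist, which is a highly overdetermined condition on the coefficients. At $(x,y,z,w)=(1,\frac12,\frac52,\frac{176}{35})$ one finds
\[
M=\bigl(1,\ 1,\ 10,\ \tfrac{176}5\bigr)^{\mathsf T}\,\bigl(\tfrac{176}3,\ \tfrac{144}5,\ \tfrac{40}3,\ 1\bigr).
\]
\end{remark}

\section{Other exceptional groups}\label{sec:other}

The following weighted projective spaces are among the quotients determined by Rains \cite[\S4]{Ra}; for the first two see also \cite{KRR,MM}. The linear parts $G_{12}$ and $G_{31}$ each belong to two crystallographic reflection groups, and we mean the one with the indicated weights. All reflections in these groups have order $2$, so $N$ is given by \eqref{hurwitz}.
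\[
\begin{array}{|c|c|c|c|}
\hline
\text{linear part}&n&\text{weights}&N\\
\hline
G_{12}&2&1,3,8&24=3\cdot8\\
G_{24}&3&1,2,4,7&28=4\cdot7\\
G_{29}&4&1,2,4,5,8&40=5\cdot8\\
G_{31}&4&1,4,5,8,12&60=5\cdot12\\
G_{33}&5&1,1,3,3,4,6&36=6\cdot6\\
G_{34}&6&1,3,4,6,7,9,12&84=7\cdot12\\
\hline
\end{array}
\]

\begin{corollary}
For each of these six groups, the quotient has flat coordinates and a polynomial potential, which give the discriminant and the uniformization as in Theorem~\ref{flat}. The weights are the exponents of a product of $n+1$ generating reflections. For the five groups other than $G_{33}$, the discriminant is $\det T$, where $T$ is the solution of \eqref{ivp}.
\end{corollary}

\begin{proof}
In each row $N=(n+1)a_n$, so Theorem~\ref{flat} and Corollary~\ref{coxeter} apply. In each row except that of $G_{33}$, the weights form a complete system of residues modulo $n+1$, one of them equals $n+1$, and $a_n$ is prime to $n+1$. So Theorem~\ref{initial} applies.
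\end{proof}

We have carried out the computation of the potential only for Klein's group. For $G_{33}$ the potential exists, but we do not know a closed form for its initial value. When $N>(n+1)a_n$, the discriminant is not given by any potential. For those groups we have proved only Propositions~\ref{bound} and~\ref{free}, and we leave open the problem of a uniform construction of their discriminants.

\begin{thebibliography}{KoMS}

\bibitem[AL]{AL} A.~Arsie and P.~Lorenzoni, \emph{Complex reflection groups, logarithmic connections and bi-flat $F$-manifolds}, Lett. Math. Phys. \textbf{107} (2017); arXiv:1604.04446.

\bibitem[BS]{BS} J.~Bernstein and O.~Schwarzman, \emph{Chevalley's theorem for the complex crystallographic groups}, J. Nonlinear Math. Phys. \textbf{13} (2006), 323--351.

\bibitem[Be]{Be} D.~Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. \textbf{181} (2015), 809--904.

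\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem[CHL]{CHL} W.~Couwenberg, G.~Heckman and E.~Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES \textbf{101} (2005), 69--161.

\bibitem[KP]{KP} V.~Kac and D.~Peterson, \emph{Infinite-dimensional Lie algebras, theta functions and modular forms}, Adv. Math. \textbf{53} (1984), 125--264.

\bibitem[KTY]{KTY} J.~Kaneko, S.~Tokunaga and M.~Yoshida, \emph{Complex crystallographic groups II}, J. Math. Soc. Japan \textbf{34} (1982), 595--605.

\bibitem[KMS]{KMS} M.~Kato, T.~Mano and J.~Sekiguchi, \emph{Flat structure on the space of isomonodromic deformations}, SIGMA \textbf{16} (2020), Paper 110.

\bibitem[KoMS]{KoMS} Y.~Konishi, S.~Minabe and Y.~Shiraishi, \emph{Almost duality for Saito structure and complex reflection groups}, arXiv:1612.03643.

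\bibitem[KRR]{KRR} V.~Koziarz, C.~Rito and X.~Roulleau, \emph{The Bolza curve and some orbifold ball quotient surfaces}, arXiv:1904.00793.

\bibitem[Loo]{Loo} E.~Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. \textbf{38} (1976), 17--32.

\bibitem[MM]{MM} D.~Markushevich and A.~Moreau, \emph{Action of the automorphism group on the Jacobian of Klein's quartic curve II: Invariant theta functions}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Article 9.

\bibitem[Ra]{Ra} E.~M.~Rains, \emph{Quotients of abelian varieties by reflection groups}, arXiv:2303.04786.

\bibitem[Sa0]{Sa0} K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem[Sa1]{Sa1} K.~Saito, \emph{On a linear structure of the quotient variety by a finite reflexion group}, Publ. Res. Inst. Math. Sci. \textbf{29} (1993), 535--579.

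\bibitem[Sa2]{Sa2} K.~Saito, \emph{Extended affine root systems II (flat invariants)}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 15--78.

\end{thebibliography}

\end{document}
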